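\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathscr D}
\newcommand{\delb}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks

\begin{document}

\title[Quantization of the Laplacian: a short proof]
{A short proof of the quantization of the Laplacian on vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

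\begin{abstract}
Keller, Meyer and Seyyedali quantized the Laplacian on the Hermitian
endomorphisms of a holomorphic vector bundle, and proved convergence of the
eigenvalues and eigenspaces when the bundle is simple. We give a short proof
based on H\"ormander's inequality, the Bergman kernel on the diagonal and the
min-max principle. It applies to all bundles and controls the whole spectrum
at once.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective manifold of complex dimension $n$, let $(L,\sigma)$ be
a positive Hermitian line bundle on $X$ with K\"ahler form
$\omega=\frac{\sqrt{-1}}{2\pi}F_\sigma$, and let $(E,h)$ be a holomorphic
Hermitian vector bundle of rank $r$. The Chern connection of $h$ defines the
Bochner Laplacian
$$\Delta=\nabla^*\nabla:\ C^\infty(X,\End(E)_H)\to C^\infty(X,\End(E)_H)$$
on the real bundle $\End(E)_H$ of $h$-Hermitian endomorphisms.

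Up to a constant, the quadratic form of $\Delta$ is the Hessian of Donaldson's
functional, the integral of the moment map
$h\mapsto\frac{\sqrt{-1}}{2\pi}\Lambda_\omega F_h$. This moment map has finite
dimensional analogues $\bar\mu_k$, attached to the embeddings of $X$ into
Grassmannians by sections of $E\otimes L^k$ and studied by X.~Wang \cite{W}.
The gradient of $\bar\mu_k$ is an operator $P_k^*P_k$ on Hermitian matrices.
J.~Keller, J.~Meyer and R.~Seyyedali \cite{KMS} proved that
$4\pi k^{n+1}P_k^*P_k$ quantizes $\Delta$. Its quadratic form on Toeplitz
matrices converges to that of $\Delta$ \cite[Theorem 4.3]{KMS} and, if $E$ is
simple, so do its eigenvalues and eigenspaces
\cite[Theorems 5.1 and 5.2]{KMS}.

Their proof adapts a method of J.~Fine \cite{F}. It combines the expansions of
Toeplitz kernels due to X.~Ma and G.~Marinescu \cite{MM2}, a study of second
fundamental forms, and an induction in which eigenvalues and eigenspaces are
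treated together. A second approach goes through the closely related Berezin
transform. For functions it is due to L.~Ioos, V.~Kaminker, L.~Polterovich and
D.~Shmoish \cite{IKPS}, who use the off-diagonal expansion of the Bergman
kernel, a comparison with the heat operator and Sobolev estimates for
eigenfunctions. Ioos and Polterovich \cite{IP} extended it to bundles, again
relying on \cite{MM2}.

In this paper we prove the three theorems of \cite{KMS} with no Toeplitz or
off-diagonal expansion, and with no induction. For the convergence statements,
we need only H\"ormander's inequality and the fact that the Bergman kernel on
the diagonal is $k^n(\Id+O(k^{-1}))$ in $C^2$. The point is that $P_kA$ is, up
to a factor $1+O(k^{-1})$, the residual of a least squares problem: how well
can the action of a matrix $A$ on holomorphic sections be imitated by an
endomorphism of $E$? For a Toeplitz matrix, H\"ormander's inequality bounds
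this residual with the sharp constant.

We first deduce that the Toeplitz map and its adjoint both nearly preserve the
norm and nearly decrease the energy (Proposition \ref{prop}). The limit of the
quadratic form follows (Theorem \ref{thmform}). We then obtain the eigenvalues
from the min-max principle (Theorem \ref{thmval}) and the eigenspaces from the
Cauchy--Schwarz inequality (Theorem \ref{thmvec}). The bundle need not be
simple, and the estimate for the $j$-th eigenvalue is uniform in $j$. All
constants are uniform in the metric, as the applications to balanced metrics
in \cite{KMS} require.

The last two sections are not needed for these results. They recover the
second coefficient in the expansion of the quadratic form, which is given in
\cite{KMS} for line bundles. We compute it in every rank (Theorem
\ref{thmsecond}), and find a curvature term that has to be added to the
formula of \cite{KMS} when $h$ is not flat.

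Several ingredients have precedents. The case $\phi=0$ of \eqref{key} below
and the gradient bound \eqref{grad} are versions of
\cite[Lemma 3.4 and Proposition 5.10]{KMS}, which in turn follow Fine; we
prove them directly. B.~Berndtsson \cite{B} used H\"ormander's inequality to
control the non-holomorphic part of a function times a holomorphic section.
Comparing two spectra through a pair of maps that nearly decrease energy is a
standard device, see \cite[Lemma 2.1]{EP} and \cite{BIK}.

\section{Fubini--Study geometry of the Grassmannian}

Norms of matrices are Hilbert--Schmidt norms unless stated otherwise.
Represent a point of $\Gr(r,N)$ by an $r\times N$ matrix $z$ of rank $r$, and
put
$$b=zz^*,\qquad \mu=z^*b^{-1}z .$$
The matrix $\mu$ is the value at $[z]$ of the moment map for $U(N)$. It is an
orthogonal projector, and $z(1-\mu)=0$. A Hermitian $N\times N$ matrix $A$
defines an endomorphism $H_A=zAz^*b^{-1}$ of the dual tautological bundle. It
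also defines a vector field $\xi_A$, with value $zA$ at $z$, whose
Fubini--Study length is given by
\begin{equation}\label{xi}
|\xi_A|^2=\tr(b^{-1}zA^2z^*)-\tr(H_A^2)=|b^{-1/2}zA(1-\mu)|^2 .
\end{equation}

\begin{lem}\label{pyth}
For every $r\times r$ matrix $\phi$,
$$|zA-\phi z|^2=|zA(1-\mu)|^2+|(H_A-\phi)z|^2 .$$
\end{lem}

\begin{proof}
Since $zA\mu=H_Az$, we have $zA-\phi z=zA(1-\mu)+(H_A-\phi)z$. The two terms
are orthogonal because $(1-\mu)z^*=0$.
\end{proof}

\section{Setting and preliminaries}

\subsection{The operators}
Write $E(k)=E\otimes L^k$ and $\Omega=\omega^n/n!$. The symbols
$\inner{\cdot,\cdot}$ and $\norm{\cdot}$ refer to the $L^2$ products defined
by $h$, $\sigma$ and $\omega$. Choose an orthonormal basis
$s_1,\dots,s_{N_k}$ of $H^0(X,E(k))$, and regard
$$z=k^{-n/2}(s_1,\dots,s_{N_k})$$
as a holomorphic section of $\Hom(\C^{N_k},E(k))$. In a unitary frame $z$ is
an $r\times N_k$ matrix, and for large $k$ the map $x\mapsto[z(x)]$ embeds $X$
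in $\Gr(r,N_k)$. Thus $b$, $\mu$ and $H_A$ are defined on $X$. Here
$k^nb=\sum s_i\otimes s_i^*$ is the Bergman kernel on the diagonal, and
$\int_Xz^*z\,\Omega=k^{-n}\Id$.

Let $P_kA$ be the restriction of $\xi_A$ to $X$. The symmetric operator
$P_k^*P_k$ on Hermitian matrices is defined by
$$\tr(A\,P_k^*P_kA)=\norm{P_kA}^2=\int_X|\xi_A|^2\,\Omega .$$
It is the gradient of $\bar\mu_k=\int_X\mu\,\Omega$, a fact we shall not use.

From now on $A,A'$ are Hermitian matrices and, unless stated otherwise,
$\phi,\psi$ are smooth sections of $\End(E)_H$. We pass from sections to
matrices and back by
$$Q_\phi=Q_{\phi,k}=k^n\int_Xz^*\phi z\,\Omega,\qquad
\Sigma_A=zAz^*=H_Ab .$$
The Toeplitz matrix $Q_\phi$ has entries $\inner{\phi s_j,s_i}$, and
$\Sigma_A$ is a section of $\End(E)_H$. Put $(A,A')_k=k^{-n}\tr(AA')$, with
norm $\norm{\cdot}_k$. Let $\Pi$ be the orthogonal projection onto
$H^0(X,E(k))$, applied column by column. The definitions give
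\begin{equation}\label{adj}
\norm{A}_k=\norm{zA},\qquad zQ_\phi=\Pi(\phi z),\qquad
\inner{\phi,\Sigma_A}=(Q_\phi,A)_k .
\end{equation}

Indices $i,\bar j,\dots$ refer to a local unitary frame of $T^{1,0}X$. The
curvature of $E(k)$ is
$$[\nabla_i,\nabla_{\bar j}]=F_{i\bar j}=2\pi k\,\delta_{ij}+f_{i\bar j},
\qquad F_{i\bar j}^*=F_{j\bar i},$$
where $f_{i\bar j}$ is the curvature of $h$. Since
$\nabla_{\bar i}\phi=(\nabla_i\phi)^*$, we have
\begin{equation}\label{half}
|\nabla\phi|^2=2|\delb\phi|^2=2|\nabla^{1,0}\phi|^2 .
\end{equation}

\subsection{Two classical results}
Throughout, $k$ is large. The threshold for $k$ and all constants are uniform
when $h$ ranges over a $C^\infty$-bounded family of uniformly equivalent
metrics. Any further dependence will be indicated. We quote two results, both
of which have this uniformity.

\begin{thm}[\cite{C,Z,W}; see {\cite[\S4.1]{MM1}}]\label{berg}
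There is a function $S$ on $X$, a multiple of the scalar curvature, such that
in every $C^m$ norm
$$b=\Id+\frac1{2\pi k}\big(\sqrt{-1}\Lambda_\omega F_h+S\,\Id\big)
+O(k^{-2}).$$
\end{thm}

Until Section \ref{secsecond} we use only that $b=\Id+O(k^{-1})$ in $C^2$.

\begin{thm}[H\"ormander's inequality; see {\cite[Theorem 1.5.5]{MM1}}]
\label{horm}
There is a constant $C$ such that every smooth section $s$ of $E(k)$ satisfies
$$\norm{s-\Pi s}^2\le\frac{\norm{\delb s}^2}{2\pi k-C}.$$
\end{thm}

The same number $2\pi k$ governs the derivative of $z$. Write
$z_i=\nabla_iz$.

\begin{lem}\label{gram}
We have $z_iz_j^*=bF_{i\bar j}+\nabla_i\nabla_{\bar j}b$. Consequently, at
each point $x$, the map
$\nabla z:\C^{N_k}\to\Lambda^{1,0}_x\otimes E(k)_x$ has operator norm at most
$\sqrt{2\pi k+C}$.
\end{lem}

\begin{proof}
As $z$ is holomorphic, $\nabla_{\bar j}b=zz_j^*$ and
$\nabla_{\bar i}z_j=-F_{j\bar i}z$. Hence
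$\nabla_i\nabla_{\bar j}b=z_iz_j^*-bF_{i\bar j}$. By Theorem \ref{berg}, the
$nr\times nr$ matrix $(\nabla z)(\nabla z)^*=(z_iz_j^*)$ is therefore
$2\pi k\,\Id+O(1)$.
\end{proof}

\section{The gradient of the moment map}

\begin{thm}\label{thmform}
We have
$$\tr(Q_\phi P_k^*P_kQ_\phi)
=\frac1{4\pi k}\int_X\tr(\phi\Delta\phi)\,\Omega+O(k^{-2}),$$
uniformly for $\phi$ in a bounded subset of $C^3$.
\end{thm}

By \eqref{half}, $\Delta$ can be replaced here by twice either Kodaira
Laplacian. This theorem and those of the next section rest on a comparison of
the two energies
$$\En(\phi)=\norm{\phi}^2+\norm{\nabla\phi}^2,\qquad
\En_k(A)=\norm{A}_k^2+4\pi k\norm{P_kA}^2 .$$
They are the quadratic forms of $1+\Delta$ and of
$$M=1+4\pi k^{n+1}P_k^*P_k$$
with respect to $\inner{\cdot,\cdot}$ and $(\cdot,\cdot)_k$.

\begin{prop}\label{prop}
There is a constant $C$ such that, with $\eps=C/k$, all $\phi$ and $A$ satisfy
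\begin{align}
\En_k(Q_\phi)&\le(1+\eps)\En(\phi),&
\big|\norm{Q_\phi}_k^2-\norm{\phi}^2\big|&\le\eps\,\En(\phi),\label{Q}\\
\En(\Sigma_A)&\le(1+\eps)\En_k(A),&
\big|\norm{\Sigma_A}^2-\norm{A}_k^2\big|&\le\eps\,\En_k(A).\label{S}
\end{align}
Moreover,
\begin{equation}\label{H}
\norm{H_{Q_\phi}-\phi}^2\le\eps\,\En(\phi),\quad
\norm{H_A}\le2\norm{A}_k,\quad
\norm{H_A-\Sigma_A}\le\eps\norm{A}_k .
\end{equation}
\end{prop}

\begin{proof}
Write $x\approx y$ for $x=(1+O(k^{-1}))y$, uniformly in $\phi$ and $A$. Since
$zz^*=\Id+O(k^{-1})$, we have $\norm{\theta z}\approx\norm{\theta}$ for any
$\End(E)$-valued tensor $\theta$. Likewise
$\norm{zA(1-\mu)}\approx\norm{P_kA}$ by \eqref{xi}. Integrating Lemma
\ref{pyth} thus gives
\begin{equation}\label{key}
\norm{zA-\phi z}^2\approx\norm{P_kA}^2+\norm{H_A-\phi}^2 .
\end{equation}

First take $A=Q_\phi$. The left side of \eqref{key} is then
$\norm{\phi z-\Pi(\phi z)}^2$. By Theorem \ref{horm} and \eqref{half},
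\begin{equation}\label{hankel}
\norm{\phi z-\Pi(\phi z)}^2\le\frac{\norm{(\delb\phi)z}^2}{2\pi k-C}
\approx\frac{\norm{\nabla\phi}^2}{4\pi k}.
\end{equation}
This yields the first estimate of \eqref{H}, and
$4\pi k\norm{P_kQ_\phi}^2\le(1+O(k^{-1}))\norm{\nabla\phi}^2$. Also, by
\eqref{adj},
$$\norm{Q_\phi}_k^2+\norm{\phi z-\Pi(\phi z)}^2=\norm{\phi z}^2
\approx\norm{\phi}^2 .$$
Together with \eqref{hankel}, these two relations prove \eqref{Q}.

Next take $\phi=0$ in \eqref{key}. Since $\Sigma_A=H_Ab$, we get
\begin{equation}\label{zero}
\norm{A}_k^2\approx\norm{P_kA}^2+\norm{H_A}^2
\approx\norm{P_kA}^2+\norm{\Sigma_A}^2 .
\end{equation}
This gives the rest of \eqref{H} and the second half of \eqref{S}. For the
first half, note that $\nabla^{1,0}z^*=0$, so $(\nabla z)z^*=\nabla^{1,0}b$
and
$$\nabla^{1,0}\Sigma_A=(\nabla z)Az^*
=(\nabla z)(1-\mu)Az^*+(\nabla^{1,0}b)\,b^{-1}\Sigma_A .$$
Apply Lemma \ref{gram} to the first term on the right, and
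$\nabla b=O(k^{-1})$ to the second. With \eqref{half} and \eqref{zero}, we
obtain
\begin{equation}\label{grad}
\norm{\nabla\Sigma_A}\le(1+O(k^{-1}))\sqrt{4\pi k}\,\norm{P_kA}
+O(k^{-1})\norm{A}_k .
\end{equation}
Squaring gives
$\norm{\nabla\Sigma_A}^2\le4\pi k\norm{P_kA}^2+O(k^{-1})\En_k(A)$. It remains
to add the bound $\norm{\Sigma_A}^2\le(1+O(k^{-1}))\norm{A}_k^2$ from
\eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmform}]
Put $\psi=(1+\Delta)\phi$. Polarizing the second half of \eqref{Q} gives
$(Q_\phi,Q_\psi)_k=\inner{\phi,\psi}+O(k^{-1})=\En(\phi)+O(k^{-1})$. By
\eqref{S}, the inequality $\En(\Sigma_{Q_\phi}-\phi)\ge0$ and \eqref{adj},
$$(1+\eps)\En_k(Q_\phi)\ge\En(\Sigma_{Q_\phi})
\ge2(Q_\phi,Q_\psi)_k-\En(\phi)=\En(\phi)+O(k^{-1}).$$
With \eqref{Q}, this shows that $\En_k(Q_\phi)=\En(\phi)+O(k^{-1})$. Now
subtract $\norm{Q_\phi}_k^2=\norm{\phi}^2+O(k^{-1})$ and divide by $4\pi k$.
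\end{proof}

\section{Eigenvalues and eigenspaces}

Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $\Delta$ and
$\nu_{0,k}\le\nu_{1,k}\le\cdots$ those of $P_k^*P_k$, counted with
multiplicity. Denote by $F_{p,q,k}$ the sum of the eigenspaces of $P_k^*P_k$
for the eigenvalues $\nu_{p,k},\dots,\nu_{q,k}$. We do not assume that $E$ is
simple.

\begin{thm}\label{thmval}
There is a constant $C$ such that, for all large $k$ and all $0\le j<N_k^2$,
$$\left|\frac1{1+4\pi k^{n+1}\nu_{j,k}}-\frac1{1+\lambda_j}\right|
\le\frac Ck .$$
In particular, for each fixed $j$,
$$\nu_{j,k}=\frac{\lambda_j}{4\pi k^{n+1}}+O(k^{-n-2}).$$
\end{thm}

\begin{thm}\label{thmvec}
\textup{(1)} For each $q$ there is a constant $C$ such that all
$A,A'\in F_{0,q,k}$ satisfy
$$\big|\tr(AA')-k^n\inner{H_A,H_{A'}}\big|
\le Ck^{-1}\tr(A^2)^{1/2}\tr(A'^2)^{1/2}.$$

\textup{(2)} Suppose that
$\lambda_{p-1}<\lambda_p=\dots=\lambda_q<\lambda_{q+1}$, the first inequality
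being omitted if $p=0$. For $\phi\in\ker(\Delta-\lambda_p)$, let $A_{\phi,k}$
minimize $\norm{H_A-\phi}$ over $A\in F_{p,q,k}$. Then
$$\norm{H_{A_{\phi,k}}-\phi}^2=O(k^{-1}),$$
uniformly for $\norm{\phi}=1$.
\end{thm}

The Fubini--Study metric on $E$ is a constant multiple of
$h(b^{-1}\cdot,\cdot)$. Using it in place of $h$ changes the $L^2$ product of
two endomorphisms by $O(k^{-1})$ times the product of their norms, so Theorem
\ref{thmvec} holds with either convention.

In the proofs, $\eps$ is as in Proposition \ref{prop}, and
$$\ell_j=1+\lambda_j,\qquad m_j=1+4\pi k^{n+1}\nu_{j,k}$$
are the eigenvalues of $1+\Delta$ and of $M$.

\subsection{Bounds for the eigenvalues}

\begin{proof}[Proof of Theorem \ref{thmval}]
We claim that $m_j^{-1}\ge\ell_j^{-1}-2\eps$. We may assume that
$\ell_j^{-1}>\eps$. On the span of the first $j+1$ eigensections of $\Delta$
we have $\norm{\phi}^2\ge\ell_j^{-1}\En(\phi)$, so \eqref{Q} gives
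$$\norm{Q_\phi}_k^2\ge(\ell_j^{-1}-\eps)\,\En(\phi)
\ge\frac{\ell_j^{-1}-\eps}{1+\eps}\,\En_k(Q_\phi).$$
The first inequality shows that $\phi\mapsto Q_\phi$ is injective on this
span, so its image has dimension $j+1$. By the min-max principle,
$$m_j^{-1}\ge\frac{\ell_j^{-1}-\eps}{1+\eps}\ge\ell_j^{-1}-2\eps .$$
The same argument, with $A\mapsto\Sigma_A$ and \eqref{S} in place of
$\phi\mapsto Q_\phi$ and \eqref{Q}, gives $\ell_j^{-1}\ge m_j^{-1}-2\eps$.
Hence
\begin{equation}\label{res}
|m_j^{-1}-\ell_j^{-1}|\le2\eps .
\end{equation}
Once $4\eps\ell_j\le1$, this implies $m_j\le2\ell_j$, and then
$|m_j-\ell_j|\le4\eps\ell_j^2$.
\end{proof}

\subsection{Convergence of the eigenspaces}

\begin{proof}[Proof of Theorem \ref{thmvec}]
(1) For large $k$ we have $\En_k(A)\le m_q\norm{A}_k^2\le2\ell_q\norm{A}_k^2$
on $F_{0,q,k}$. Polarizing the second half of \eqref{S} gives
$$\big|(A,A')_k-\inner{\Sigma_A,\Sigma_{A'}}\big|
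\le2\eps\ell_q\norm{A}_k\norm{A'}_k .$$
Replace $\Sigma$ by $H$ using \eqref{H}, and multiply by $k^n$.

(2) Let $\norm{\phi}=1$ and $\ell=\ell_p$, so that $\En(\phi)=\ell$. We show
that $Q_\phi$ is almost an eigenvector of $M$ by comparing it with
$A=\ell M^{-1}Q_\phi$. By \eqref{adj}, the Cauchy--Schwarz inequality for
$\En$, and \eqref{S},
$$\En_k(A)=\ell\,(Q_\phi,A)_k=\inner{(1+\Delta)\phi,\Sigma_A}
\le\big(\ell(1+\eps)\En_k(A)\big)^{1/2}.$$
Thus $\En_k(A)\le(1+\eps)\ell$. Using \eqref{Q}, we deduce
\begin{align*}
\En_k(Q_\phi-A)&=\En_k(Q_\phi)-2\ell\norm{Q_\phi}_k^2+\En_k(A)\\
&\le2(1+\eps)\ell-2\ell(1-\eps\ell)\le4\eps\ell^2 .
\end{align*}
In particular $\norm{(\ell^{-1}-M^{-1})Q_\phi}_k^2\le4\eps$.

Let $\delta>0$ be the minimum of $|\ell^{-1}-\ell_j^{-1}|$ over
$j\notin\{p,\dots,q\}$, and take $k$ so large that $4\eps\le\delta$. By
\eqref{res}, the eigenvalues of $\ell^{-1}-M^{-1}$ on $F_{p,q,k}^\perp$ have
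modulus at least $\delta/2$. So the orthogonal projection $A'$ of $Q_\phi$ on
$F_{p,q,k}$ satisfies $\norm{A'-Q_\phi}_k\le4\sqrt\eps/\delta$. Finally, by
\eqref{H},
\begin{align*}
\norm{H_{A_{\phi,k}}-\phi}&\le\norm{H_{A'}-\phi}
\le2\norm{A'-Q_\phi}_k+\norm{H_{Q_\phi}-\phi}\\
&\le\big(8/\delta+\sqrt\ell\,\big)\sqrt\eps .\qedhere
\end{align*}
\end{proof}

\begin{rem}
Besides $\eps$, the estimates for fixed $j,p,q$ involve only upper bounds for
$\lambda_j$, $\lambda_q$ and a lower bound for $\delta$. The eigenvalues of
$\Delta$ depend continuously on $h$. Both theorems are therefore uniform over
any $C^\infty$-compact family of metrics satisfying their hypotheses.
\end{rem}

\section{The second order coefficient}\label{secsecond}

In this section repeated indices are summed, and subscripts on $z,\phi,\psi$
denote covariant derivatives. Put
$$\kappa=2\pi k,\qquad f=f_{i\bar i}=\sqrt{-1}\Lambda_\omega F_h,\qquad
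\Box\phi=\delb^*\delb\phi=-\nabla_i\nabla_{\bar i}\phi,$$
and let $\bar\nabla^2\phi$ be the symmetric tensor $(\phi_{\bar i\bar j})$.

\begin{thm}\label{thmsecond}
Uniformly for $\phi$ in a $C^\infty$-bounded set,
$$\tr(Q_\phi P_k^*P_kQ_\phi)=a_1k^{-1}+a_2k^{-2}+O(k^{-3}),$$
where $a_1=\frac1{2\pi}\norm{\delb\phi}^2$ and
$$4\pi^2a_2=\tfrac12\norm{\bar\nabla^2\phi}^2-2\norm{\Box\phi}^2
+\int_X\tr\Big(\big([\phi_{\bar i},f]-\phi_{\bar j}f_{j\bar i}\big)
\phi_{\bar i}^*\Big)\,\Omega .$$
\end{thm}

\begin{proof}
We approximate $zQ_\phi=\Pi(\phi z)$ by a combination of $z$, $\nabla z$ and
$\nabla^2z$, and control the error by Theorem \ref{horm}. Estimates for
$\End(E)$-valued tensors hold with all derivatives. The notation
$O(k^{-m})\cdot(z,\nabla z)$ stands for a linear combination of $z$ and the
$z_i$ whose coefficients are such tensors of size $O(k^{-m})$, and similarly
with $\nabla^2z$.

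Commuting derivatives gives
\begin{align*}
\nabla_{\bar l}z_i&=-(\kappa\delta_{il}+f_{i\bar l})z,\\
\nabla_{\bar l}z_{ij}&=-\kappa(\delta_{il}z_j+\delta_{jl}z_i)
+O(1)\cdot(z,\nabla z).
\end{align*}
We also have
\begin{equation}\label{grams}
\begin{gathered}
z_iz^*,\ z_{ij}z^*=O(k^{-1}),\qquad
z_iz_j^*=\kappa\delta_{ij}b+f_{i\bar j}+O(k^{-1}),\\
z_{ij}z_l^*=O(1),\qquad
z_{ij}z_{lm}^*=\kappa^2(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})+O(k).
\end{gathered}
\end{equation}
Indeed, the first two products are derivatives of $b$, and the third is given
by Lemma \ref{gram}. The last two follow in turn from
\begin{align*}
z_{ij}z_l^*&=\nabla_j(z_iz_l^*)-z_i(\nabla_{\bar j}z_l)^*,\\
z_{ij}z_{lm}^*&=\nabla_{\bar m}(z_{ij}z_l^*)-(\nabla_{\bar m}z_{ij})z_l^* .
\end{align*}

\smallskip\noindent\textbf{Step I: the approximation.}
Define
$$\psi=\phi-\frac{\Box\phi}{\kappa},\qquad
\beta^i=\frac{\psi_{\bar i}}{\kappa}-\frac{\phi_{\bar j}f_{j\bar i}}{\kappa^2},
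\qquad\gamma^{ij}=\frac{\phi_{\bar i\bar j}}{2\kappa^2},$$
where $\psi$ need not be Hermitian, and set
$$W=\beta^iz_i+\gamma^{ij}z_{ij},\qquad U=\psi z+W,\qquad R=zQ_\phi-U .$$
Then
\begin{align*}
\nabla_{\bar l}U={}&(\psi_{\bar l}-\kappa\beta^l-\beta^if_{i\bar l})z
+(\nabla_{\bar l}\beta^i-2\kappa\gamma^{il})z_i\\
&+O(k^{-2})\cdot(z,\nabla z,\nabla^2z),
\end{align*}
and both brackets are $O(k^{-2})$. Since $\delb R=-\delb U$, it follows from
\eqref{grams} that
\begin{equation}\label{dR}
|\delb R|=O(k^{-1}),\quad(\delb R)z^*=O(k^{-2}),\quad
(\delb R)z_i^*=O(k^{-1}).
\end{equation}
A divergence $\nabla_iY^i$ is orthogonal to all holomorphic sections, so
$$\Pi U=\Pi\big((\psi-\nabla_i\beta^i+\nabla_i\nabla_j\gamma^{ij})z\big)
=\Pi\big((\phi+O(k^{-2}))z\big).$$
Hence $\norm{\Pi R}=O(k^{-2})$. By \eqref{dR} and Theorem \ref{horm},
$\norm{R}=O(k^{-3/2})$.

\smallskip\noindent\textbf{Step II: the error is negligible.}
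Let $\theta,\theta^i,\theta^{ij}$ be $\End(E)$-valued tensors of size $O(1)$.
Theorem \ref{horm} gives $\norm{(1-\Pi)\theta z}=O(k^{-1/2})$. Using this in
the first line below, and integration by parts and \eqref{dR} in the others,
we find successively
\begin{align*}
\inner{R,\theta z}&=\inner{\Pi R,\theta z}+\inner{R,(1-\Pi)\theta z}
=O(k^{-2}),\\
\inner{R,\theta^iz_i}&=-\inner{\nabla_{\bar i}R,\theta^iz}
-\inner{R,(\nabla_i\theta^i)z}=O(k^{-2}),\\
\inner{R,\theta^{ij}z_{ij}}&=-\inner{\nabla_{\bar j}R,\theta^{ij}z_i}
-\inner{R,(\nabla_j\theta^{ij})z_i}=O(k^{-1}).
\end{align*}
Now $\beta=O(k^{-1})$, $\gamma=O(k^{-2})$ and
$W\mu=(Wz^*b^{-1})z=O(k^{-2})\cdot z$. Therefore
$\inner{R,b^{-1}W(1-\mu)}=O(k^{-3})$. Since $zQ_\phi(1-\mu)=(W+R)(1-\mu)$,
formula \eqref{xi} gives
$$\norm{P_kQ_\phi}^2=\int_X\tr(b^{-1}WW^*)\,\Omega+O(k^{-3}).$$

\smallskip\noindent\textbf{Step III: the main term.}
By \eqref{grams},
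\begin{align*}
WW^*&=\beta^i(\kappa\delta_{ij}b+f_{i\bar j})(\beta^j)^*
+2\kappa^2\gamma^{ij}(\gamma^{ij})^*+O(k^{-3})\\
&=\frac{\psi_{\bar i}\,b\,\psi_{\bar i}^*}{\kappa}
-\frac{\phi_{\bar j}f_{j\bar i}\phi_{\bar i}^*}{\kappa^2}
+\frac{\phi_{\bar i\bar j}\phi_{\bar i\bar j}^*}{2\kappa^2}+O(k^{-3}).
\end{align*}
Theorem \ref{berg} gives
$b^{-1}\psi_{\bar i}b=\psi_{\bar i}+\kappa^{-1}[\phi_{\bar i},f]+O(k^{-2})$.
Finally,
$\norm{\delb\psi}^2=\norm{\delb\phi}^2-2\kappa^{-1}\norm{\Box\phi}^2
+O(k^{-2})$. Collecting terms proves the theorem.
\end{proof}

\begin{rem}
Let $E$ be a line bundle, so that $\Box=\Delta/2$. Normalize the Lichnerowicz
operator as in \cite{KMS}, where $\D^*\D$ has leading term $\frac12\Delta^2$;
this means that $\norm{\D\phi}^2=2\norm{\bar\nabla^2\phi}^2$. Then
$$a_2=\frac1{16\pi^2}\int_X\big(\phi\,\D^*\D\phi-2\phi\,\Delta^2\phi\big)\Omega
-\frac1{4\pi^2}\int_Xf_{j\bar i}\,\phi_{\bar j}\,
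\overline{\phi_{\bar i}}\;\Omega .$$
For flat $h$ this is the formula of \cite[Theorem 4.3]{KMS}. The second
integral does not appear there, but it is needed in general. Indeed, passing
from the trivial bundle to $(L^m,\sigma^m)$ replaces $k$ by $k+m$, and hence
$a_2$ by $a_2-ma_1$.
\end{rem}

\section{An explicit calculation on \texorpdfstring{$\C P^1$}{CP1}}

We check Theorem \ref{thmsecond} for a metric that is not Hermitian--Einstein.
Take $L=\mathcal O(1)$ and $E=\mathcal O\oplus\mathcal O(m)$ on $\C P^1$, with
$m\ge1$ and the standard metrics. Then
$kb=\operatorname{diag}(k+1,k+m+1)$. View a holomorphic section $\chi$ of
$\mathcal O(m)$ with $\norm{\chi}=1$ as an endomorphism of $E$, and put
$\phi=\chi+\chi^*$.

The matrix $Q_\phi$ is the sum of multiplication by $\chi$ and its adjoint, so
$k\Sigma_{Q_\phi}=(k+1)\phi$. With $t=\frac{k+1}{k+m+1}$, the two traces in
\eqref{xi} integrate to $1+t$ and $2t$. Thus
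$$\norm{P_kQ_\phi}^2=\frac m{k+m+1}=\frac mk-\frac{m(m+1)}{k^2}+O(k^{-3}).$$
On the other hand,
$$\norm{\delb\phi}^2=2\pi m,\qquad\norm{\Box\phi}^2=4\pi^2m^2,\qquad
\norm{\bar\nabla^2\phi}^2=8\pi^2m(m-1).$$
The curvature integrand in Theorem \ref{thmsecond} is
$-\tr(f\phi_{\bar1}\phi_{\bar1}^*)$, which vanishes because $\phi_{\bar1}$
takes values in the flat summand. The theorem therefore gives $a_1=m$ and
$a_2=m(m-1)-2m^2=-m(m+1)$, in agreement with the exact value.

\end{document}
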